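# A short proof of Pauling's estimate for random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev, McKay and Zhang proved that, for two ranges of degree sequences, the residual entropy of a random graph with given degrees is close to Pauling's estimate, except with exponentially small probability. We give a short elementary proof that treats both ranges at once. We show that Pauling's estimate can fail only if the graph has linearly many short cycles on vertices of bounded degree. This event has probability $e^{-\Omega(n\log n)}$ for every degree sequence. The argument also proves their conjecture that the estimate is asymptotically correct whenever the harmonic mean degree tends to infinity.

## 1. Introduction

Throughout, $G$ is a simple graph on $n$ vertices with positive even degrees $d_v=2k_v$, and logarithms are natural. Let $\mathrm{EO}(G)$ be the number of *Eulerian orientations* of $G$, those in which every vertex has equal in-degree and out-degree. The *residual entropy* and *Pauling's estimate* [13] are

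$$
\rho(G)=\frac1n\log \mathrm{EO}(G),\qquad
\widehat\rho(G)=\frac1n\sum_v\log\left(2^{-k_v}\binom{2k_v}{k_v}\right).
$$

Lieb and Wu [10] and Schrijver [14] showed that $\rho\ge\widehat\rho$. Let $\mathcal G(n,\mathbf d)$ be the uniform distribution on simple graphs with degree sequence $\mathbf d$. Our subject is the main theorem of [4].

**Theorem A** (Isaev, McKay and Zhang [4, Theorem 2.8]). *Let $\mathbf d$ be a graphical sequence of positive even degrees satisfying one of the following:*

- *(R1) $d_{\max}^2=o(n)$;*
- *(R2) $d_{\max}\gg\log^8 n$ and $d_{\min}\ge\gamma d_{\max}$ for some fixed $\gamma>0$.*

*If $G\sim\mathcal G(n,\mathbf d)$, then for every fixed $\varepsilon>0$,*

$$
\mathbb P\big(\rho(G)>\widehat\rho(G)+\varepsilon\big)\le e^{-\Omega(d_{\max}^2+n)}.
$$

### Previous work

The proof in [4] is the only proof of Theorem A that I know of. For (R1), it combines McKay's asymptotic enumerations of bipartite graphs and of graphs with given degrees [11] with a switching argument. For (R2), a second switching argument shows that the random graph is an expander. The proof then applies the asymptotic formula for Eulerian orientations of expanders, obtained by a cumulant expansion in [3], and Kostochka's bound on spanning trees [5].

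For arbitrary $G$, it is shown in [4, Corollary 2.7] that $\rho-\widehat\rho\le 27/10$, and that $\rho-\widehat\rho\le\log2+o(1)$ when $d_{\min}\to\infty$. Conjecture 2.2 of [4] asserts that $\rho-\widehat\rho\to0$ whenever the harmonic mean degree $d_{\rm hm}=n/\sum_v d_v^{-1}$ tends to infinity.

More is known for regular graphs:

- Las Vergnas [6] proved an upper bound in terms of the girth.
- Hasheminezhad, Isaev, McKay and Zhang [2] proved the conjecture under a hypothesis on the number of short closed trails.
- Lee [7] compared the numbers of Eulerian orientations of nested regular graphs.
- Srimani, Verstraëte and Yang [15] gave lower bounds in terms of cycle counts.
- The report [8, Appendix E.3] describes a machine-generated solution of the regular case of the conjecture by spectral truncation, which its evaluators accepted. I have not seen that solution and claim no priority for that case.

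These results do not cover the irregular degree sequences in Theorem A.

### What is new

We prove the following stronger theorem.

**Theorem 1.** *For every $\varepsilon>0$ there are constants $a>0$, $K$ and $n_0$, depending only on $\varepsilon$, with the following property. If $\mathbf d$ is any graphical sequence of positive even degrees and $G\sim\mathcal G(n,\mathbf d)$, then*

$$
\mathbb P\big(\rho(G)>\widehat\rho(G)+\varepsilon\big)\le e^{-an\log n}\qquad\text{for }n\ge n_0 .
$$

*If $d_{\min}>K$, this probability is zero.*

Theorem A follows at once. Under (R1) we have $d_{\max}^2+n=O(n)$, so the displayed bound suffices. Under (R2) we have $d_{\min}\to\infty$, so the probability is eventually zero.

The complete proof is in Section 2. It uses only elementary counting and Jensen's inequality. Section 3, which is not needed for Theorem 1, proves Conjecture 2.2 of [4]. It also recovers or improves the finer error estimates that accompany Theorem A in [4].

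Two ingredients come from earlier work. The correspondence between orientations and edge pairings goes back to Lieb and Wu [10]; see also [4, Theorem 5.1]. Sorting trails by their number of distinct vertices, and re-randomising the pairing at one vertex, both appear in [2]. That paper has to bound exponential moments of the number of trails. The main simplification here is to fix the orientation and then apply Jensen's inequality, after which a first moment suffices.

## 2. The proof

Let $K\ge2$ be an integer. Call a path or cycle *$K$-small* if it has at most $K$ vertices, all of degree at most $K$ in $G$. Let $c_K(G)$ be the number of $K$-small cycles.

At most $1+K+\dots+K^{K-1}\le K^K$ small paths start at any given vertex. Hence at most $K^K$ small cycles pass through any given vertex.

**Lemma 2.** *Let $s\ge2$ be an integer and $K=s^5$. Every $G$ satisfies*

$$
\rho(G)-\widehat\rho(G)\le\frac{3+\log s}{s}+\frac{c_K(G)}{n}.
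$$

**Lemma 3.** *Let $K\ge2$ and $t\ge1$ be integers. For every graphical $\mathbf d$ and $G\sim\mathcal G(n,\mathbf d)$,*

$$
\mathbb P\big(c_K(G)\ge tK^{K+2}\big)\le \frac{3^nK^{Kt}}{t!}.
$$

**Proof of Theorem 1.** Choose $s$ with $(3+\log s)/s\le\varepsilon/2$, and put $K=s^5$. By Lemma 2, the event $\rho>\widehat\rho+\varepsilon$ forces $c_K>\varepsilon n/2$. This is impossible if $d_{\min}>K$.

In general, apply Lemma 3 with $t=\lfloor\beta n\rfloor$, where $\beta=\varepsilon/(2K^{K+2})$. Since $t!\ge(t/e)^t$, the probability is at most $\exp(-\beta n\log n+O_\varepsilon(n))$. Take $a=\beta/2$. ∎

### Proof of Lemma 2

**Step 1: reduction to a first moment.** A *pairing* $P$ splits the edges at each vertex into pairs. Following the pairs decomposes $E(G)$ into closed trails; let $N(P)$ be their number. With $q=\prod_v k_v!$, the number of pairings is

$$
\prod_v\frac{(2k_v)!}{2^{k_v}k_v!}=q\,e^{n\widehat\rho}.
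$$

An orientation $O$ is *compatible* with $P$, written $P\sim O$, if every pair consists of one incoming and one outgoing edge. Each $P$ has $2^{N(P)}$ compatible orientations, all Eulerian, since each trail can be directed in two ways. Each Eulerian orientation has exactly $q$ compatible pairings.

Let $\mathbb E_O$ denote the average over the pairings compatible with $O$. Summing over Eulerian orientations and using Jensen's inequality gives

$$
q\,e^{n\widehat\rho}=\sum_O\sum_{P\sim O}2^{-N(P)}
=q\sum_O\mathbb E_O\,2^{-N}\ \ge\ q\sum_O2^{-\mathbb E_O N}.
$$

The last sum has $e^{n\rho}$ terms, so

$$
n(\rho-\widehat\rho)\le(\log 2)\max_O\mathbb E_O N. \tag{1}
$$

Now fix $O$. A random compatible pairing consists of independent uniform bijections $\sigma_v$ from the arcs entering $v$ to the arcs leaving $v$. Call a trail of the pairing *wide* if it has more than $s$ distinct vertices, and *narrow* otherwise. Since $G$ is simple,

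$$
\text{a trail passing $j$ times through a vertex has at least $2j+1$ distinct vertices.} \tag{2}
$$

**Step 2: wide trails.** We claim that, for $1\le j\le k_v$,

$$
\text{the expected number of trails passing exactly $j$ times through $v$ is } 1/j. \tag{3}
$$

Condition on all $\sigma_u$ with $u\ne v$. Leave $v$ along an arc and follow the trail until it first returns to $v$. This defines a bijection $\tau$ from the arcs leaving $v$ to the arcs entering $v$, and $\tau$ does not depend on $\sigma_v$. So $\sigma_v\circ\tau$ is a uniform permutation of $k_v$ arcs. Its $j$-cycles correspond to the trails in (3), and their expected number is $\binom{k_v}{j}(j-1)!\,(k_v-j)!/k_v!=1/j$.

Let each wide trail share one unit of weight equally among its distinct vertices. By (2), a wide trail passing $j$ times through $v$ gives $v$ at most $1/\max(j,s)$. By (3), the expected number of wide trails is therefore at most

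$$
n\sum_{j\ge1}\frac1{j\max(j,s)}
=n\Big(\frac1s\sum_{j\le s}\frac1j+\sum_{j>s}\frac1{j^2}\Big)
\le n\,\frac{2+\log s}{s}. \tag{4}
$$

**Step 3: narrow trails.** A narrow trail whose vertices all have degree at most $K$ contains a $K$-small cycle. The trails are edge-disjoint, so there are at most $c_K(G)$ such trails.

Every other narrow trail can be listed as $e_1,\dots,e_\ell$, with $3\le\ell\le s^2/2$, so that its last arc $e_\ell=(u,v)$ has $d_u>K$. Fix $\ell$, the vertex $v$, and the arc $e_1$ leaving $v$. We bound the probability that the trail starting with $e_1$ has this form.

Reveal $e_2,\dots,e_{\ell-1}$ by following the trail. This determines $u$, the head of $e_{\ell-1}$. Since $G$ is simple, it leaves at most one candidate for $e_\ell$.

Suppose the event is still possible, and let $j_x$ be the number of times the completed trail would pass through $x$. We need $\sigma_u(e_{\ell-1})=e_\ell$ and $\sigma_v(e_\ell)=e_1$. So far $j_u-1$ values of $\sigma_u$ and $j_v-1$ values of $\sigma_v$ have been revealed. The conditional probability is therefore

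$$
\frac1{(k_u-j_u+1)(k_v-j_v+1)}. \tag{5}
$$

We have $1/(k-j+1)\le j/k$ for $1\le j\le k$. Also $j_u,j_v\le s$ by (2), and $k_u>K/2$. Hence (5) is at most $2s^2/(Kk_v)$. Summing over $v$, $e_1$ and $\ell$, the expected number of these trails is at most

$$
\sum_v k_v\cdot\frac{s^2}{2}\cdot\frac{2s^2}{Kk_v}=\frac{ns^4}{K}=\frac ns .
$$

Together with (4), this gives $\mathbb E_O N\le n(3+\log s)/s+c_K(G)$ for every $O$. The lemma follows from (1), since $\log2<1$. ∎

### Proof of Lemma 3

Suppose $c_K(G)\ge tK^{K+2}$. Choose small cycles greedily. After each choice, discard every small cycle that contains a neighbour of a vertex of the chosen cycle. There are at most $K^2$ such neighbours, including the cycle's own vertices, so each step discards at most $K^{K+2}$ cycles. We obtain $t$ vertex-disjoint small cycles with no edges between different cycles.

Pick an edge $a_ib_i$ on the $i$th cycle, and put $A=\{a_1,\dots,a_t\}$ and $B=\{b_1,\dots,b_t\}$. Then:

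- (a) the edges of $G$ between $A$ and $B$ form a perfect matching $M$ between these sets;
- (b) the ends of each edge of $M$ are joined by a $K$-small path that uses no edge of $M$.

Now fix any disjoint $t$-sets $A$ and $B$. Condition on (a) and on the graph $H$ obtained from $G$ by deleting the edges of $M$. Adding any of the $t!$ perfect matchings between $A$ and $B$ to $H$ gives a simple graph with degree sequence $\mathbf d$. So $M$ is uniform among these matchings.

For (b) to hold, each vertex of $A$ must be matched to one of the at most $K^K$ vertices that it reaches by a small path in $H$. Hence (a) and (b) both hold with probability at most $K^{Kt}/t!$. There are at most $3^n$ choices of $(A,B)$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

*Remark.* The order $n\log n$ in Theorem 1 is best possible. Let all degrees be $2$ and let $3\mid n$. There are at most $n!$ such graphs, and a disjoint union of triangles has $\rho-\widehat\rho=\frac13\log2$.

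## 3. Further consequences and finer estimates

### When Pauling's estimate is asymptotically correct

**Corollary 4.** *A sequence of graphs satisfies $\rho-\widehat\rho\to0$ if and only if $c_K=o(n)$ for every fixed $K$. In particular, $\rho-\widehat\rho\to0$ whenever $d_{\rm hm}\to\infty$.*

*Proof.* Let $P$ be uniform among all pairings. Counting compatible pairs $(O,P)$ as in Step 1 gives $e^{n(\rho-\widehat\rho)}=\mathbb E\,2^{N}\ge2^{\mathbb EN}$. (This inequality is used for regular graphs in [15].) A given $K$-small cycle $C$ is a trail of $P$ with probability $\prod_{v\in C}(d_v-1)^{-1}\ge K^{-K}$. Thus

$$
\rho-\widehat\rho\ge(\log2)\,K^{-K}c_K/n\ge0 .
$$

With Lemma 2, this proves the equivalence. Finally, at most $Kn/d_{\rm hm}$ vertices have degree at most $K$, so $c_K\le K^{K+1}n/d_{\rm hm}$. ∎

For example, the toroidal square grid has $c_4\ge n$, which agrees with Lieb's result [9] that square ice exceeds Pauling's estimate.

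### The error term for large degrees

Under (R2), Theorem 4.4 of [4] gives $\rho-\widehat\rho=O(\log^2d_{\max}/d_{\max})$ with probability $1-e^{-\Omega(d_{\max}^2)}$. The next bound saves a logarithm and holds for every graph. It also improves each upper bound in [4, Corollaries 2.5 and 2.7].

**Corollary 5.** *Every $G$ satisfies*

$$
\rho(G)-\widehat\rho(G)\le\min\Big\{0.43,\ \frac{13\log d_{\min}}{d_{\min}}\Big\}.
$$

*Proof.* Apply the weight sharing of Step 2 to all trails. By (2) and (3),

$$
\mathbb E_ON\le n\sum_{j\ge1}\frac1{j(2j+1)}=(2-2\log2)\,n.
$$

Now (1) gives the first bound.

For the second, take $s=d_{\min}/2$; note that (4) holds for every $s\ge1$. By (2), a narrow trail has $j_x\le s/2\le k_x/2$ at each of its vertices. So (5) is at most $4/(sk_v)$, whichever arc is listed last. A trail of length $\ell$ arises from $\ell$ choices of $e_1$. The expected number of narrow trails is therefore at most

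$$
\sum_{3\le\ell\le s^2}\frac{4n}{s\ell}\le\frac{8n\log s}{s}.
$$

Adding (4) gives $\mathbb E_ON\le n(2+9\log s)/s\le18n\log d_{\min}/d_{\min}$. Apply (1) and $18\log2<13$. ∎

The order $\log d_{\min}/d_{\min}$ is best possible. McKay [12] proved that $\mathrm{EO}(K_n)\sim(n/e)^{1/2}\big(2^{n+1}/(\pi n)\big)^{(n-1)/2}$ for odd $n$, which gives $\rho(K_n)-\widehat\rho(K_n)\sim(\log n)/n$.

### The error term for small degrees

Theorem 4.2 of [4] states that, if $d_{\max}^2=o(\sum_vd_v)$, then for every $\mu>0$,

$$
\mathbb P(\rho\ge\widehat\rho+\mu)\le\frac{n^{1/2}e^{O(d_{\max}^2)}}{e^{n\mu}-1}.
$$

For completeness we prove this too, without enumeration formulas. It follows from the next proposition by Markov's inequality, applied to the nonnegative variable $e^{n(\rho-\widehat\rho)}-1$. The proof uses the configuration model [1], an averaging argument in the style of [14], and a standard switching.

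**Proposition 6.** *Let $m=\frac12\sum_vd_v$ and $b=d_{\max}(d_{\max}+1)$. If $b\le m/4$ and $G\sim\mathcal G(n,\mathbf d)$, then $\mathbb E\,e^{n(\rho-\widehat\rho)}\le2\sqrt m\,e^{4b}$.*

*Proof.* Give each vertex $v$ its $d_v$ half-edges. A *configuration* is one of the $(2m)!/(2^mm!)$ perfect matchings of the half-edges.

To specify a configuration together with an Eulerian orientation, choose the outgoing half-edges at each vertex and then match outgoing to incoming half-edges. This can be done in $m!\prod_v\binom{2k_v}{k_v}=m!\,2^me^{n\widehat\rho}$ ways. So the mean number of Eulerian orientations of a configuration is

$$
e^{n\widehat\rho}\,4^m\Big/\binom{2m}{m}\le2\sqrt m\,e^{n\widehat\rho}.
$$

A uniform configuration conditioned on being simple gives $\mathcal G(n,\mathbf d)$. It therefore suffices to show that $\mathbb P(\text{simple})\ge e^{-4b}$.

Number the half-edges $1,\dots,2m$, and call one *bad* if it lies in a loop or a multiple edge. Let $S_i$ be the set of configurations in which none of $1,\dots,i$ is bad.

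Take a configuration in $S_{i-1}\setminus S_i$, and let $i'$ be the partner of $i$. The vertices of $i$ and $i'$, together with their neighbours, carry at most $2b$ half-edges. So there are at least $2m-4b\ge m$ half-edges $x$ such that neither $x$ nor its partner $x'$ is among these. For any such $x$, replace $ii'$ and $xx'$ by $ix$ and $i'x'$.

Each new edge joins two distinct, previously nonadjacent vertices. The two new edges are parallel only if both old edges were loops, in which case all four half-edges were already bad. So the result lies in $S_{i-1}$.

The result and $i'$ together determine the original configuration and $x$. In the result, $i'$ lies at the vertex of $i$ or at a neighbour of that vertex, because $ii'$ was a loop or had a parallel edge. This leaves at most $b$ choices for $i'$.

Hence $m\,|S_{i-1}\setminus S_i|\le b\,|S_{i-1}|$ for each $i$, and $\mathbb P(\text{simple})\ge(1-b/m)^{2m}\ge e^{-4b}$. ∎

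## References

1. B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980), 311–316.
2. M. Hasheminezhad, M. Isaev, B. D. McKay and R.-R. Zhang, On Pauling's residual entropy estimate for regular graphs with growing degree, arXiv:2509.20671.
3. M. Isaev, B. D. McKay and R.-R. Zhang, Cumulant expansion for counting Eulerian orientations, *J. Combin. Theory Ser. B* 172 (2025), 263–314.
4. M. Isaev, B. D. McKay and R.-R. Zhang, Correlation between residual entropy and spanning tree entropy of ice-type models on graphs, *Ann. Inst. Henri Poincaré D* (2025); arXiv:2409.04989.
5. A. V. Kostochka, The number of spanning trees in graphs with a given degree sequence, *Random Structures Algorithms* 6 (1995), 269–274.
6. M. Las Vergnas, An upper bound for the number of Eulerian orientations of a regular graph, *Combinatorica* 10 (1990), 61–65.
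7. H. Lee, A counting version of Petersen's 2-factor theorem, arXiv:2610.10424.
8. Z. Li, S. Hu, T. Xiao, X. Cai, X. Tan, Y. Deng and K. Chen, OpenProblemBench: Benchmarking AI on open problems in the foundational theoretical sciences, arXiv:2610.11118.
9. E. H. Lieb, Residual entropy of square ice, *Phys. Rev.* 162 (1967), 162–172.
10. E. H. Lieb and F. Y. Wu, Two-dimensional ferroelectric models, in *Phase Transitions and Critical Phenomena*, vol. 1, Academic Press, 1972, 331–490.
11. B. D. McKay, Asymptotics for 0-1 matrices with prescribed line sums, in *Enumeration and Design*, Academic Press, 1984, 225–238; and Asymptotics for symmetric 0-1 matrices with prescribed row sums, *Ars Combin.* 19A (1985), 15–26.
12. B. D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, *Combinatorica* 10 (1990), 367–377.
13. L. Pauling, The structure and entropy of ice and of other crystals with some randomness of atomic arrangement, *J. Amer. Chem. Soc.* 57 (1935), 2680–2684.
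14. A. Schrijver, Bounds on the number of Eulerian orientations, *Combinatorica* 3 (1983), 375–380.
15. S. Srimani, J. Verstraëte and J. Yang, Counting Eulerian orientations in regular graphs, arXiv:2611.29726.
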